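\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Odiag}{\cO_{\mathrm{diag}}}
\newcommand{\cT}{\textup{(\textbf{T})}}
\newcommand{\cEn}{\textup{(\textbf{E})}}
\DeclareMathOperator{\Hom}{Hom}
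\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Vol}{Vol}

\title{Tautological bundles of arbitrary dimer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ishii and Ueda showed that if the tautological bundle of a non-degenerate dimer model gives a derived equivalence for one generic stability parameter, then it does so for all of them. We determine what happens when the hypotheses are removed. For every dimer model with equally many black and white nodes and every stability parameter, the tautological line bundles resolve the diagonal of the moduli space, generate its derived category, and embed it in the derived category of the Ginzburg algebra. When the characteristic polygon is two-dimensional, we characterize by a count of faces the generic parameters for which the tautological bundle is tilting, and show that every projective crepant resolution comes from such a parameter.
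\end{abstract}

\section{Introduction}

This paper is concerned with
\begin{itemize}
\item the functor defined by the tautological bundle,
\item the tilting property of this bundle, and
\item the realization of crepant resolutions as moduli spaces,
\end{itemize}
for dimer models on which no consistency condition is imposed.

A dimer model $G$ is a bipartite graph on a real 2-torus. It determines a quiver with potential, whose vertex set $V$ is the set of faces of $G$, and a lattice polygon $\Delta$, called the characteristic polygon. We write $A$ for the Jacobian algebra, i.e., the path algebra modulo the relations. For a stability parameter $\theta$, let $\cM_\theta$ be the moduli space of $\theta$-stable $A$-modules of dimension vector $(1,\dots,1)$, and let $\cE=\bigoplus_{v\in V}\cL_v$ be its tautological bundle. Ishii and Ueda \cite{IU16} consider two conditions:
\begin{itemize}
\item[\cT] $\cE$ is a tilting object, i.e., it is a generator and $\Ext^i(\cE,\cE)=0$ for $i\ne0$.
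\item[\cEn] The natural map $A\to\End\cE$ is bijective.
\end{itemize}
Together, they make $\cM_\theta$ derived equivalent to $A$. The main theorem of \cite{IU16} says that if $G$ is non-degenerate and \cT+\cEn\ hold for one generic $\theta$, then they hold for every generic $\theta$. Under the same hypotheses, every projective crepant resolution of the affine toric 3-fold $X$ defined by $\Delta$ is some $\cM_\theta$ \cite[Corollary 1.2]{IU16}. This extends a theorem of Craw and Ishii \cite{CI} on abelian subgroups of $\mathrm{SL}_3(\bC)$, which Yamagishi \cite{Yam} has since proved for all finite subgroups.

For non-degenerate models, \cT+\cEn\ is now known to be equivalent to consistency \cite{IU11,IU15}; see also \cite{Boc12,Bro,Moz}. In that case $A$ is a non-commutative crepant resolution, and the general theorem of Bridgeland, King and Reid \cite{BKR} and Van den Bergh \cite{VdB} applies. For all other non-degenerate models $A$ is not even noetherian \cite{Bei21}, and these results say nothing about the tautological bundle.

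Our main result needs no consistency, no non-degeneracy and no genericity. Call $G$ \emph{balanced} if it has as many black nodes as white nodes. This is automatic if $G$ has a perfect matching. Let $\Pi$ be the Ginzburg dg algebra of the quiver with potential, so that $H^0(\Pi)=A$. We write $D(-)$ for the unbounded derived category of quasi-coherent sheaves or of dg modules.

\begin{theorem}\label{th:main}
Let $G$ be a balanced dimer model and $\theta$ any stability parameter. Then $\cM_\theta$ is a smooth toric Calabi--Yau 3-fold, its diagonal has a resolution of length three by direct sums of the bundles $\cL_v\boxtimes\cL_w^\vee$, the bundle $\cE$ is a generator, and the functor
\[
\Phi_\theta=\bR\Gamma(\cE\otimes-)\colon D(\cM_\theta)\to D(\Pi)
\]
is fully faithful. If $G$ is not balanced, then $\Phi_\theta$ is fully faithful for no $\theta$.
\end{theorem}

The first assertion is proved in \cite{IU08} for non-degenerate $G$ and generic $\theta$. We deduce Theorem \ref{th:main} from a statement on arbitrary quivers with potentials, Theorem \ref{th:diagonal}. The complex that we use goes back to Ito and Nakajima \cite{IN} in the case of McKay quivers, and the use of the intersection theorem is that of \cite{BKR,VdB}. The point is that, once $A$ is replaced by $\Pi$, this method requires no finiteness property of $A$. Resolutions of toric diagonals by the Bondal--Thomsen line bundles are constructed by Hanlon, Hicks and Lazarev \cite{HHL}.

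Thus one half of \cT\ always holds, and we can say exactly when the other half does. Assume that $\Delta$ is two-dimensional, and let $\Vol(\Delta)$ be twice its area. For generic $\theta$, the union of the $\theta$-stable perfect matchings consists of isolated edges and one further connected component. This component is a dimer model, denoted by $G_\theta$.

\begin{theorem}\label{th:tilting}
Let $G$ be a dimer model with two-dimensional $\Delta$, and let $\theta$ be generic. Then $G_\theta$ has at least $\Vol(\Delta)$ faces, and \cT\ holds for $\theta$ if and only if it has exactly $\Vol(\Delta)$ faces.
\end{theorem}

We also obtain the following form of \cite[Theorem 1.1]{IU16}, in which non-degeneracy is dropped and \cEn\ is replaced by one of its weak consequences.

\begin{corollary}\label{cr:equivalence}
For a dimer model with two-dimensional $\Delta$, the following are equivalent:
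\begin{itemize}
\item[\textup{(a)}] For some generic $\theta$, the condition \cT\ holds and no arrow acts as an isomorphism of tautological line bundles.
\item[\textup{(b)}] $\Phi_\theta$ is an equivalence for some generic $\theta$.
\item[\textup{(c)}] $G$ has $\Vol(\Delta)$ faces.
\item[\textup{(d)}] \cT+\cEn\ hold for every generic $\theta$.
\end{itemize}
\end{corollary}

The hypothesis \cT+\cEn\ can be removed altogether from \cite[Corollary 1.2]{IU16}:

\begin{corollary}\label{cr:crepant}
Let $G$ be a dimer model with two-dimensional $\Delta$. Every projective crepant resolution of $X$ is isomorphic to $\cM_\theta$ for a generic $\theta$ satisfying \cT.
\end{corollary}

The proofs of the last three statements pass to a smallest subgraph with the same polygon. The idea of reaching a consistent model by deleting edges is due to Beil, Ishii and Ueda \cite{BIU} and Beil \cite{Bei19}, and the number of faces of a consistent model was computed by Gulotta \cite{Gul}. For non-degenerate models, the equivalence of (c) and (d) and Corollary \ref{cr:crepant} are close to what one gets by combining these works with \cite{IU15,IU16}. We give direct proofs of the combinatorial facts that we need.

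One might hope to improve Theorem \ref{th:main} by making $\cE$ tilting, or by using $A$ in place of $\Pi$. Neither is possible.

\begin{proposition}\label{pr:examples}
\textup{(1)} There is a non-degenerate dimer model for which \cT\ holds for one generic parameter and fails for another.

\textup{(2)} There are a non-degenerate dimer model and a generic parameter satisfying \cT\ such that $\bR\Gamma(\cE\otimes-)\colon D^b\operatorname{coh}\cM_\theta\to D(A)$ is not fully faithful.
\end{proposition}

In Section \ref{sc:definitions}, we fix notation. In Section \ref{sc:diagonal}, we resolve the diagonal for a general quiver with potential, and in Section \ref{sc:moduli} we prove Theorem \ref{th:main}. In Section \ref{sc:matchings}, we describe $\cM_\theta$ by weights on edges. Sections \ref{sc:irredundant} and \ref{sc:equivalence} treat the dimer models from which no edge can be deleted. In Section \ref{sc:tilting}, we prove Theorem \ref{th:tilting} and the two corollaries. Section \ref{sc:examples} contains the examples.

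\section{Quivers with potentials and dimer models}\label{sc:definitions}

Let $Q=(V,E,s,t)$ be a finite quiver and $\Omega$ a potential, i.e., a finite $\bC$-linear combination of oriented cycles. Paths are composed from right to left. The \emph{Ginzburg algebra} $\Pi$ \cite{Gin} is the path algebra on the arrows $a\in E$ in degree $0$, reversed arrows $a^*$ in degree $-1$, and loops $\tau_v$ for $v\in V$ in degree $-2$. Its differential is given by
\[
da^*=\partial_a\Omega,\qquad d\tau_v=\sum_a e_v[a,a^*]e_v .
\]
The \emph{Jacobian algebra} is $A=H^0(\Pi)$.

For finite-dimensional $A$-modules $M$ and $N$, the standard bimodule resolution of a path algebra represents $\bR\Hom_\Pi(M,N)$ by a complex $C(M,N)$ of the form
\begin{multline}\label{eq:C}
\bigoplus_{v}\Hom(M_v,N_v)\to\bigoplus_a\Hom(M_{s(a)},N_{t(a)})\\
\to\bigoplus_a\Hom(M_{t(a)},N_{s(a)})\to\bigoplus_v\Hom(M_v,N_v)
\end{multline}
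in degrees $0,\dots,3$. Its cohomology in degrees $0$ and $1$ is $\Hom_A(M,N)$ and $\Ext^1_A(M,N)$. The dg algebra $\Pi$ is 3-Calabi--Yau for every $\Omega$ \cite[Theorem 6.3]{Kel11}. By \cite[Lemma 4.1]{Kel08}, this gives
\begin{equation}\label{eq:CY}
\Hom_{D(\Pi)}(M,N[i])^\vee\cong\Hom_{D(\Pi)}(N,M[3-i])
\end{equation}
for dg modules $M$ and $N$ with finite-dimensional total cohomology.

Fix a primitive dimension vector $d$ and $\theta\in\Hom(\bZ^V,\bZ)$ with $\theta(d)=0$. A module of dimension vector $d$ is \emph{$\theta$-stable} if $\theta$ is positive on its non-zero proper submodules. By King \cite{King}, stable modules have a quasi-projective fine moduli scheme $\cM_\theta$. We write $\cE=\bigoplus_v\cE_v$ for the universal family and $M_y$ for its fiber at $y$. The parameter $\theta$ is \emph{generic} if every semistable module is stable. In that case $\cM_\theta$ is projective over the affine quotient of the space of representations, and $\bigotimes_v(\det\cE_v)^{\theta(v)}$ is ample.

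A \emph{dimer model} is a finite bipartite graph $G=(B,W,E)$ embedded in an oriented real 2-torus $T$, with no univalent node, all of whose faces are discs. A \emph{perfect matching} is a set of edges covering each node exactly once. The model is \emph{non-degenerate} if every edge lies in a perfect matching.

The dual graph of $G$, with each arrow oriented so as to have the white node on its right, is a strongly connected quiver $Q=(V,E,s,t)$. Incoming and outgoing arrows alternate around each vertex. The quiver divides $T$ into 2-cells, one for each node, and each is bounded by an oriented cycle. The potential is the sum of these cycles over $W$ minus their sum over $B$. Thus the relations of $A$ are $p_+(a)=p_-(a)$, where $p_\pm(a)$ are the paths from $t(a)$ to $s(a)$ that complete $a$ to the boundaries of the two adjacent 2-cells. All boundaries of 2-cells starting at a given vertex are equal in $A$. Summing over the vertices gives a central element $\omega$.

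For dimer models we always take $d=(1,\dots,1)$ and write $\cL_v=\cE_v$. We write $S_v$ for the one-dimensional module at $v$ on which all arrows vanish.

\section{Resolution of the diagonal}\label{sc:diagonal}

In this section, $(Q,\Omega)$ is any quiver with potential. The complexes $C(M_y,M_z)$ form a complex of vector bundles on $\cM_\theta\times\cM_\theta$. Its dual is
\[
\cK=\mathrm{pr}_2^*\cE^\vee\otimes^{\bL}_\Pi\mathrm{pr}_1^*\cE .
\]
It lies in degrees $-3,\dots,0$, and its terms are direct sums of bundles $\cE_v\boxtimes\cE_w^\vee$. The trace on $\cK^0=\bigoplus_v\cE_v\boxtimes\cE_v^\vee$ defines a map from $\cK$ to the structure sheaf $\Odiag$ of the diagonal.

\begin{lemma}\label{lm:H0}
The map $\cH^0(\cK)\to\Odiag$ is an isomorphism.
\end{lemma}

\begin{proof}
For a scheme $S$ over $\cM_\theta\times\cM_\theta$, a map $\cH^0(\cK)|_S\to\cO_S$ is the same as a homomorphism between the two induced families of modules on $S$. By stability, the fibers of $\cH^0(\cK)$ are one-dimensional on the diagonal and zero elsewhere. Hence $\cH^0(\cK)$ is locally isomorphic to $\cO_S$ for a closed subscheme $S$. The corresponding homomorphism over $S$ is non-zero at every point, so it is an isomorphism. Therefore $S$ is a subscheme of the diagonal, and the surjection $\cO_S\to\Odiag$ is bijective.
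\end{proof}

We use the following consequence of the intersection theorem.

\begin{theorem}[{\cite[Corollary 5.3]{BKR}}]\label{th:intersection}
Let $y$ be a point of an irreducible $n$-dimensional variety $Y$. Suppose that a complex of vector bundles in degrees $-n,\dots,0$ is exact away from $y$ and has $\cH^0\cong\cO_y$. Then $Y$ is smooth at $y$, and the complex is a resolution of $\cO_y$.
\end{theorem}

\begin{theorem}\label{th:diagonal}
Let $Y$ be a three-dimensional irreducible component of $\cM_\theta$ with its reduced structure. Assume that
\[
\dim\{(y,z)\in Y\times Y\mid\Ext^1_A(M_y,M_z)\ne0\}\le4 .
\]
Then $\cM_\theta$ is smooth along $Y$, the complex $\cK|_{Y\times Y}$ resolves the diagonal, $\cE|_Y$ is a generator, and $\Phi=\bR\Gamma(\cE\otimes-)\colon D(Y)\to D(\Pi)$ is fully faithful.
\end{theorem}

\begin{proof}
For $y\ne z$, stability and \eqref{eq:CY} show that $C(M_y,M_z)$ has no cohomology in degrees $0$ and $3$. Its Euler characteristic is zero. Off the diagonal of $Y\times Y$, the complex $\cK$ is therefore locally quasi-isomorphic to a two-term complex given by a square matrix. The determinant of this matrix vanishes exactly where $\Ext^1_A(M_y,M_z)\ne0$. Since $Y\times Y$ is irreducible of dimension six, the assumption and Krull's theorem show that the determinant has no zeros. So $\cK$ is exact off the diagonal.

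By Lemma \ref{lm:H0}, Theorem \ref{th:intersection} applies to $\cK|_{\{y\}\times Y}$ for each $y\in Y$. Hence $Y$ is smooth, and this complex resolves $\cO_y$. Taking the fiber at $y$ gives $\dim\Ext^1_A(M_y,M_y)=3$. This is the dimension of the tangent space of $\cM_\theta$, so $\cM_\theta$ is smooth at $y$. Since $\cK|_{Y\times Y}$ has length three and is exact outside a subset of codimension three in a smooth variety, it is exact in negative degrees by the acyclicity lemma. Thus it resolves $\Odiag$.

If $\bR\Hom(\cE,\cF)=0$, then $\cF\cong\bR\mathrm{pr}_{1*}(\cK\otimes\mathrm{pr}_2^*\cF)=0$, so $\cE$ is a generator. The functor $\Phi$ has the left adjoint
\[
\Psi=\cE^\vee\otimes^\bL_\Pi(-).
\]
One has $\Psi\Phi(\cF)=\bR\mathrm{pr}_{2*}(\cK\otimes\mathrm{pr}_1^*\cF)$, and the counit is induced by the trace $\cK\to\Odiag$. The counit is therefore invertible, so $\Phi$ is fully faithful.
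\end{proof}

\section{Moduli spaces associated with arbitrary dimer models}\label{sc:moduli}

From now on, the quiver comes from a dimer model $G$. The element $\omega$ acts on each stable module by a scalar. Let $\bT\subset\cM_\theta$ be the open subscheme where this scalar is non-zero, or equivalently, where all arrows are non-zero. Such modules are simple, and hence stable for every $\theta$. The next lemma is standard.

\begin{lemma}\label{lm:localization}
$A[\omega^{-1}]$ is a matrix algebra over the group algebra of
\[
\Lambda=\langle x,y,\omega\mid\omega\text{ is central},\ xyx^{-1}y^{-1}=\omega^{\#W-\#B}\rangle,
\]
and $\bT=\Hom(\Lambda,\bC^\times)$.
\end{lemma}

\begin{proof}
Inverting $\omega$ inverts all arrows. The result is the algebra of a connected groupoid, whose vertex group is the quotient of $\pi_1(Q)\times\langle\omega\rangle$ by the relations equating the cycle around each 2-cell with $\omega$. Use these relations to eliminate the arrows dual to a spanning tree of $G$. This merges the 2-cells into one and leaves a graph whose fundamental group is free of rank two. White and black cycles have opposite orientations, so the remaining relation is the stated one.
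\end{proof}

Suppose that $G$ is balanced, so that $\Lambda\cong\bZ^3$ and $\Lambda/\langle\omega\rangle=H_1(T,\bZ)$. The analysis of zero sets in the next lemma follows \cite{IU08}, with a count of nodes taking the place of non-degeneracy.

\begin{lemma}\label{lm:irreducible}
Let $y\in\cM_\theta\setminus\bT$, and let $Z\subset G$ be the union of the edges whose arrows vanish on $M_y$. Then $Z$ is a union of perfect matchings, the map $H_1(Z,\bZ/2)\to H_1(T,\bZ/2)$ is injective, and $y$ lies in the closure of $\bT$.
\end{lemma}

\begin{proof}
Since $\omega(y)=0$, the graph $Z$ contains every node. Since $M_y$ is indecomposable, $T\setminus Z$ is connected, and this gives the injectivity. In particular $b_1(Z)\le2$, and $Z$ contains no two disjoint circles.

For $a\in Z$, the relation $p_+(a)=p_-(a)$ shows that one end of $a$ is univalent in $Z$ if and only if the other is. So $Z$ consists of isolated edges and a graph $Z'$ without univalent nodes, and $Z'$ is empty or connected. In the latter case, the sum of $(\text{valence}-2)$ over the nodes of $Z'$ is $2b_1(Z')-2\le2$. As $Z'$ is balanced, black and white nodes contribute equally to this sum. Hence $Z'$ is a circle, or consists of three paths joining a black node to a white node. In every case, each edge $a$ of $Z$ lies in a positive number $n_a$ of perfect matchings contained in $Z$.

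For a node $\nu$, let $\pi_\nu$ be the product of the non-zero values of the edges at $\nu$. On each component of $Z$, the product of the $\pi_\nu$ over the black nodes equals their product over the white nodes. For an isolated edge this is the relation. It then follows for $Z'$, because the equality is obvious for $G$ as a whole. We can therefore choose $c_a\in\bC^\times$ for $a\in Z$ such that $\pi_\nu\prod_{a\in Z,\,a\ni\nu}c_a=1$ for all $\nu$. Giving each $a\in Z$ the value $c_a\epsilon^{n_a}$ defines a curve in $\bT$ which tends to $y$ as $\epsilon\to0$.
\end{proof}

For a perfect matching $D$ and a path $\gamma$, let $D(\gamma)$ be the number of arrows of $\gamma$ lying in $D$, counted with multiplicity. This defines an element $[D]\in\Lambda^\vee=\Hom(\Lambda,\bZ)$ with $[D](\omega)=1$. It is the one-parameter subgroup of $\bT$ which rescales the arrows in $D$. The difference $[D]-[D']\in H^1(T,\bZ)$ is Poincar\'e dual to the cycle $D-D'$. We say that $D$ is a matching \emph{at} the point $[D]$. The \emph{characteristic polygon} $\Delta$ is the convex hull of these points.

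\begin{proof}[Proof of Theorem \ref{th:main}]
Let $G$ be balanced. By Lemma \ref{lm:irreducible}, $\cM_\theta$ is irreducible of dimension three. Take $y\ne z$. If exactly one of them lies in $\bT$, then $\Ext^1_A(M_y,M_z)=0$, because $\omega$ acts on the two modules by different scalars. If both lie in $\bT$, then any extension is an $A[\omega^{-1}]$-module, and it splits by Lemma \ref{lm:localization}. So the locus in Theorem \ref{th:diagonal} lies in the union of the diagonal and $(\cM_\theta\setminus\bT)^2$, which has dimension at most four. Theorem \ref{th:diagonal} now gives smoothness, the resolution, generation and full faithfulness.

The action of $\bT$ by multiplication makes $\cM_\theta$ a toric variety. Let $Z$ be the zero set at a general point of a toric prime divisor. By Lemma \ref{lm:irreducible}, the matchings $D\subset Z$ have distinct classes $[D]$, and each of these one-parameter subgroups fixes the point. Since the stabilizer is one-dimensional, $Z$ is a single matching $D$, and $[D]$ generates the ray of the divisor. Hence $\omega$ vanishes to order one on every toric prime divisor, and the canonical bundle is trivial.

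If $G$ is not balanced, then $\bT$ is smooth of dimension two by Lemma \ref{lm:localization}. For $y\in\bT$ one has $\Ext^3(\cO_y,\cO_y)=0$, whereas $\Hom_{D(\Pi)}(M_y,M_y[3])=\bC$ by \eqref{eq:CY}.
\end{proof}

\section{Stable perfect matchings}\label{sc:matchings}

In the rest of the paper, $\Delta$ is two-dimensional and $X$ is the affine toric variety of the cone over $\Delta$. A \emph{cycle} in $Q$ means an oriented closed path of positive length.

\begin{lemma}\label{lm:cone}
The cone over $\Delta$ is dual to the cone in $\Lambda_\bR$ generated by the cycles.
\end{lemma}

\begin{proof}
Each $[D]$ is non-negative on cycles. Conversely, an element of $\Lambda^\vee$ is represented by integer weights on the arrows having the same sum at every node. Suppose that it is non-negative on cycles. After modifying the weights by the coboundary of the weighted distance from a fixed vertex, they become non-negative. They are then a sum of perfect matchings by K\"onig's theorem.
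\end{proof}

Let $\theta$ be generic. The coordinate ring of the affine quotient is generated by the cycles, so a one-parameter subgroup has a limit in $\cM_\theta$ exactly when it is non-negative on cycles. By Lemma \ref{lm:cone}, $\cM_\theta$ is a projective crepant resolution of $X$, given by a unimodular triangulation of $\Delta$. Each lattice point $p\in\Delta$ gives a toric divisor $X_p\subset\cM_\theta$ and a matching $D_p$ at $p$. Since every arrow divides $\omega$, one has
\begin{equation}\label{eq:divisor}
\cL_{t(a)}\cong\cL_{s(a)}\Bigl(\sum_{p\,:\,a\in D_p}X_p\Bigr).
\end{equation}

A matching $D$ is \emph{$\theta$-stable} if the module with values $0$ on $D$ and $1$ elsewhere is $\theta$-stable. Each $D_p$ is $\theta$-stable, since stability depends only on the zero set. Every parameter can be written as $\theta=\partial\xi$ for some $\xi\in\bZ^E$, where
\[
\partial\xi(v)=\sum_{t(a)=v}\xi_a-\sum_{s(a)=v}\xi_a .
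\]
Put $\xi(D)=\sum_{a\in D}\xi_a$. The following description is familiar for consistent models (cf.\ \cite{Boc16}).

\begin{lemma}\label{lm:weights}
Let $\theta=\partial\xi$ be generic. Then $D_p$ is the only $\theta$-stable matching at $p$, and it is the unique minimizer of $\xi$ among the matchings at $p$. The triangulation of $\Delta$ is the regular triangulation defined by the heights $\xi(D_p)$.
\end{lemma}

\begin{proof}
Let $D$ be a stable matching, and $D'\ne D$ a matching at the same point. There is a non-constant function $h\colon V\to\bZ$ with $D'(a)-D(a)=h(t(a))-h(s(a))$. It does not decrease along arrows outside $D$, so its superlevel sets support submodules. Hence
\[
\xi(D')-\xi(D)=\sum_v\theta(v)h(v)=\sum_{k\in\bZ}\theta(\{h\ge k\})>0 .
\]
This proves the first statement. The second holds because the ample bundle $\bigotimes_v\cL_v^{\theta(v)}$ is $\cO(\sum_p\xi(D_p)X_p)$ by \eqref{eq:divisor}.
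\end{proof}

Replacing $\xi$ by $k\xi+\xi_1$ with $k\gg0$ changes neither the minimizers nor the triangulation. We call this a \emph{perturbation}.

\section{Irredundant dimer models}\label{sc:irredundant}

\begin{definition}
A dimer model is \emph{irredundant} if for each edge $a$ there is a corner $p$ of $\Delta$ such that every perfect matching at $p$ contains $a$.
\end{definition}

In this section $G$ is irredundant, and in particular non-degenerate. A path $\gamma$ is \emph{$D$-free} if $D(\gamma)=0$. We use the same term for paths on the universal cover of $T$.

\begin{lemma}\label{lm:compare}
Let $D$ and $D'$ be perfect matchings. A $D$-free cycle has non-zero homology class. If a $D$-free path and a $D'$-free path on the universal cover have the same source and target, then each is both $D$-free and $D'$-free.
\end{lemma}

\begin{proof}
If $\gamma$ is a null-homologous cycle, then $D(\gamma)$ is independent of $D$, and it is positive by non-degeneracy. For paths $\gamma$ and $\gamma'$ as in the second statement, $D(\gamma')-D(\gamma)=D'(\gamma')-D'(\gamma)$. The left side is non-negative and the right side is non-positive, so both vanish.
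\end{proof}

For a matching $D$ at a corner $p$, let $Q_p\subset Q$ be the union of the $D$-free cycles. It depends only on $p$. By Lemma \ref{lm:cone}, each side of $\Delta$ is the zero set in $\Delta$ of some cycle. The two sides at $p$ thus give $D$-free cycles with independent homology classes, and any other $D$-free cycle meets one of these. So $Q_p$ is strongly connected, and $T\setminus Q_p$ is a union of discs. It follows that a $D$-free path between vertices of $Q_p$ lies in $Q_p$.

\begin{lemma}\label{lm:forced}
If every matching at a corner $p$ contains $a$, then $s(a)\in Q_p$.
\end{lemma}

\begin{proof}
Take a matching $D$ at $p$, and let $h$ be the characteristic function of the set of vertices reachable from $s(a)$ by $D$-free paths. The numbers $D(b)+h(t(b))-h(s(b))$ for $b\in E$ are non-negative and have sum one at each node. They therefore define a perfect matching at $p$. It contains $a$, so $h(t(a))=1$. A $D$-free path from $s(a)$ to $t(a)$, followed by $p_+(a)$, is a $D$-free cycle.
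\end{proof}

The next lemma says that corner matchings are simple in the terminology of Beil, who related such matchings to consistency \cite{Bei21}.

\begin{lemma}\label{lm:corner}
For every corner $p$, the subquiver $Q_p$ contains all vertices.
\end{lemma}

\begin{proof}
Let $D$ be a matching at $p$. Call an angle between consecutive arrows of $Q_p$ at a vertex \emph{mixed} if one arrow is incoming and the other outgoing. Each vertex of $Q_p$ has at least two mixed angles. Each disc of $T\setminus Q_p$ has at least two unmixed angles, since its boundary is not an oriented cycle by Lemma \ref{lm:compare}. By Euler's formula, the total number of angles is twice the number of vertices plus twice the number of discs. Hence every disc has exactly two unmixed angles, and its boundary consists of two paths with a common source and a common target.

Suppose that such a disc $F$ contains a vertex of $Q$. Lift $F$ to the universal cover, and let $u$ be the source of its boundary. As arrows alternate around $u$, the angle of $F$ at $u$ contains an arrow $a$ with $t(a)=u$.

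We claim that $s(a)$ lies in the open disc $F$. Otherwise both ends of $a$ lie in $Q_p$ while $a$ does not, so $a\in D$. Then the paths $p_\pm(a)$ are $D$-free and lie in $Q_p$. So $F$ consists of the two 2-cells adjacent to $a$, glued along $a$, and contains no vertex.

Choose a corner at which all matchings contain $a$, and a matching $D'$ there. By Lemma \ref{lm:forced}, $s(a)$ lies on a $D'$-free cycle. Its periodic lift starting at $s(a)$ is unbounded, so it reaches a vertex $x$ on the boundary of $F$. Preceding it by $p_+(a)$, we get a $D'$-free path from $u$ to $x$ through $s(a)$. The boundary of $F$ contains a $D$-free path from $u$ to $x$. By Lemma \ref{lm:compare}, the first path is also $D$-free, so it lies in $Q_p$. This contradicts $s(a)\in F$.
\end{proof}

\begin{lemma}\label{lm:side}
Let $D$ and $D'$ be matchings at adjacent corners $p$ and $p'$. Then every vertex lies on a cycle which is both $D$-free and $D'$-free.
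\end{lemma}

\begin{proof}
Call such paths \emph{doubly free}. By Lemma \ref{lm:cone}, there is a doubly free cycle $\gamma$. We first show that a doubly free arrow starts at each vertex $u$.

We work on the universal cover. By Lemma \ref{lm:corner}, there are infinite paths $\rho$ and $\rho'$ starting at $u$, which are $D$-free and $D'$-free respectively, and each of which eventually follows a periodic lift of $\gamma$. They are embedded, by Lemma \ref{lm:compare}. If they meet at a vertex other than $u$, the same lemma shows that their first arrows are doubly free. Otherwise they bound a closed region $U$ lying within bounded distance of a half-line in the direction of $\gamma$. Let
\[
b_0,a_1,b_1,\dots,a_k,b_k
\]
be the arrows at $u$ lying in $U$, in order, where $b_0$ and $b_k$ are the first arrows of $\rho$ and $\rho'$. The $a_i$ are incoming and the $b_i$ are outgoing.

Fix $i$, and take a corner matching $D''$ containing $a_i$. There is a $D''$-free cycle whose class is not proportional to that of $\gamma$. By Lemma \ref{lm:corner}, there is therefore a $D''$-free path from $s(a_i)$ which leaves $U$. Stop it at a vertex of $\rho\cup\rho'$. Preceding it by $p_+(a_i)$ and by $p_-(a_i)$ gives two $D''$-free paths from $u$ to this vertex, which start with $b_{i-1}$ and $b_i$. By Lemma \ref{lm:compare}, these two arrows are both $D$-free or both $D'$-free. Since $b_0$ is $D$-free and $b_k$ is $D'$-free, the last $D$-free arrow among the $b_i$ is doubly free.

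Now let $v$ be any vertex. Following doubly free arrows from $v$, we reach a simple doubly free cycle $\gamma_1$. Lift this path, and let $\widetilde\gamma_1$ be the periodic lift of $\gamma_1$ on which it ends. By Lemma \ref{lm:corner}, there is a $D$-free cycle through $v$ which is not $D'$-free, and a $D'$-free cycle through $v$ which is not $D$-free. The class $p'-p\in H^1(T,\bZ)$ is positive on the first, negative on the second, and zero on $\gamma_1$. Their periodic lifts ending at the lift of $v$ thus come from opposite sides of $\widetilde\gamma_1$. So one of them, say the $D$-free one, meets $\widetilde\gamma_1$.

Going from $v$ to $\gamma_1$, along $\gamma_1$, and back to $v$ by this path gives a $D$-free cycle whose homology class is a multiple of that of $\gamma_1$. Since $p'-p$ vanishes on this class, the cycle is also $D'$-free.
\end{proof}

\section{Derived equivalence for irredundant models}\label{sc:equivalence}

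Let $G$ be irredundant and $\theta$ generic. Write $\Phi=\Phi_\theta$, let $\Psi$ be its left adjoint, and let $F\subset\cM_\theta$ be the fiber over the torus fixed point of $X$.

\begin{lemma}\label{lm:support}
Each $\Psi(S_v)$ is supported on $F$.
\end{lemma}

\begin{proof}
The dual of $\Psi(S_v)$ is the complex
\[
\cC_v=\Bigl[\cL_v\to\bigoplus_{s(a)=v}\cL_{t(a)}\to\bigoplus_{t(a)=v}\cL_{s(a)}\to\cL_v\Bigr]
\]
with fibers $C(S_v,M_y)$. By Lemma \ref{lm:side}, the cycles through $v$ include a monomial on each extremal ray of the dual of the cone over $\Delta$. So for $y\notin F$, some cycle through $v$ is non-zero on $M_y$, and
\[
\Hom_A(S_v,M_y)=\Hom_A(M_y,S_v)=0 .
\]
On $\cM_\theta\setminus F$, the complex $\cC_v$ is therefore locally given by a square matrix in degrees $1$ and $2$. The determinants of these matrices form a canonical section $\delta_v$ of $\det\cC_v$, which vanishes exactly where $\cC_v$ is not exact. It has no zeros on $\bT$, since $\omega$ kills $S_v$.

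Let $\widetilde\bT\subset(\bC^\times)^E$ be the group of solutions of the relations. It acts on $\Pi$, scaling $a$, $a^*$ and $\tau_v$ by the characters $a$, $\omega/a$ and $\omega$. The complexes $\cC_v$ are equivariant and the sections $\delta_v$ are invariant. In $\bigotimes_v\det\cC_v$ the tautological bundles cancel, because each vertex has equally many incoming and outgoing arrows. What remains is the character
\[
\prod_a a\cdot\prod_a\frac a\omega\cdot\omega^{\#V}=\omega^{\#B+\#W-\#E+\#V}=1 .
\]
So $\prod_v\delta_v$ is a non-zero invariant function, hence a constant. Thus no $\delta_v$ vanishes outside $F$.
\end{proof}

\begin{proposition}\label{pr:irredundant}
For an irredundant dimer model and any generic $\theta$, the functor $\Phi_\theta$ is an equivalence and \cT+\cEn\ hold.
\end{proposition}

\begin{proof}
Complete the unit to a triangle $K_v\to S_v\to\Phi\Psi(S_v)\to K_v[1]$. By Theorem \ref{th:main}, $\Psi(K_v)=0$, so $K_v$ is left orthogonal to the image of $\Phi$. By Lemma \ref{lm:support}, all terms of the triangle have finite-dimensional cohomology. Hence \eqref{eq:CY} shows that $K_v$ and $\Phi\Psi(S_w)$ are orthogonal in both directions, for all $v$ and $w$. The triangle therefore splits, and each $S_v$ lies either in the kernel of $\Psi$ or in the image of $\Phi$.

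The triangulated category generated by the $S_v$ is thus the direct sum of two parts, generated by the simple modules of each kind. For $y\in F$, all cycles vanish on $M_y$, so $M_y$ belongs to this category. Its component in the kernel of $\Psi$ is zero, since $M_y=\Phi(\cO_y)$. As its dimension vector is $(1,\dots,1)$, every $S_v$ lies in the image of $\Phi$.

Let $K$ be the cone of the unit
\begin{equation}\label{eq:unit}
\Pi\to\Phi\Psi(\Pi)=\bR\Hom(\cE,\cE).
\end{equation}
Then $\Psi(K)=0$, so $\bR\Hom_\Pi(K,S_v)=0$ for all $v$. Grade everything by the sum of all perfect matchings, so that the generators of $\Pi$ have positive weight. The cohomology of $K$ vanishes in large degrees. Each $H^i(K)$ has weights bounded below, since $\Ext^i(\cE,\cE)$ is a finitely generated $\bC[X]$-module. If $K\ne0$, its top cohomology therefore surjects onto some $S_v$, which is a contradiction.

So \eqref{eq:unit} is an isomorphism. As $\Phi$ and $\Psi$ preserve direct sums, $\Phi$ is an equivalence. The source of \eqref{eq:unit} has no positive cohomology and the target has no negative cohomology, so $\Ext^i(\cE,\cE)=0$ for $i\neq0$ and $A\cong\End\cE$. Finally, $\cE$ is a generator by Theorem \ref{th:main}.
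\end{proof}

\section{Tilting bundles and crepant resolutions}\label{sc:tilting}

We return to an arbitrary dimer model with two-dimensional $\Delta$. We use two facts from \cite[Section 8]{IU16}. The Grothendieck group of a projective crepant resolution of $X$ has rank equal to the Euler number, which is $\Vol(\Delta)$. A non-degenerate model satisfying \cT+\cEn\ has this same number of faces. By Proposition \ref{pr:irredundant}, an irredundant model therefore has $\Vol(\Delta)$ faces.

\begin{lemma}\label{lm:subgraph}
Let $H\subset G$ be a union of perfect matchings which includes one at each corner of $\Delta$. Then all components of $H$ but one lie in discs. The remaining component $G'$ is a non-degenerate dimer model with polygon $\Delta$, up to translation. If $G'\ne G$, then $G'$ has fewer faces than $G$.
\end{lemma}

\begin{proof}
The differences of the matchings contain two circles with independent homology classes. These meet, so they lie in one component $G'$. The faces of $G'$ are discs containing the other components, and those components do not affect the classes $[D]-[D']$. Since $G'$ is connected, has more than one edge, and is the union of its perfect matchings, it has no univalent node. If $G'\ne G$, then some face of $G'$ contains an edge of $G$. This face is disconnected by $G$, because $G$ has no univalent node.
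\end{proof}

We apply this to two kinds of subgraphs.
\begin{itemize}
\item Let $H$ be the union of the $\theta$-stable matchings, for generic $\theta$. They all agree on the components lying in discs, by the uniqueness of minimizers in Lemma \ref{lm:weights}. These components are therefore single edges, and $G'$ is the model $G_\theta$ of the introduction.
\item Let $H$ be minimal among the subgraphs in Lemma \ref{lm:subgraph}. By minimality, the components lying in discs are single edges, and $G'$ is irredundant.
\end{itemize}
The second case gives the following.

\begin{lemma}\label{lm:count}
$G$ has at least $\Vol(\Delta)$ faces, with equality if and only if it is irredundant.
\end{lemma}

\begin{lemma}\label{lm:transfer}
In Lemma \ref{lm:subgraph}, assume that the components other than $G'$ are single edges. Let $\xi\in\bZ^E$ be such that $\theta=\partial\xi$ and $\theta'=\partial(\xi|_{G'})$ are generic for $G$ and $G'$ respectively, and assume that all $\theta$-stable matchings lie in $H$. Then $\cM_\theta\cong\cM_{\theta'}$ over $X$, and the two sets of tautological line bundles agree up to a common twist.
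\end{lemma}

\begin{proof}
The perfect matchings of $G'$ correspond to those of $H$, and their weights differ by a constant. By Lemma \ref{lm:weights}, the stable matchings correspond and the triangulations agree. The divisor in \eqref{eq:divisor} is zero for $a\notin H$, and it is the divisor of $\omega$ for an isolated edge of $H$. So the isomorphism class of $\cL_v$ depends only on the face of $G'$ containing $v$. For the edges of $G'$, the formula \eqref{eq:divisor} is the same for both models.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tilting}]
The inequality is Lemma \ref{lm:count} for $G_\theta$. If equality holds, then $G_\theta$ is irredundant. Write $\theta=\partial\xi$, and perturb $\xi$ so that both parameters in Lemma \ref{lm:transfer} are generic. That lemma and Proposition \ref{pr:irredundant} give \cT.

Conversely, assume \cT, and put $R=\End\cE$. Then $\Phi_\theta$ is the equivalence $D(\cM_\theta)\cong D(R)$ followed by restriction along $\Pi\to A\to R$. By Theorem \ref{th:main},
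\begin{equation}\label{eq:epi}
\End_A(N)=\End_R(N)\quad\text{for every $R$-module $N$.}
\end{equation}
Let $I\subset V$ be the set of vertices $v$ for which $\cL_v$ lies in a given isomorphism class, assumed non-empty. Identify these bundles with one another, so that $\Hom(\cL_v,\cL_w)=\bC[X]$ for $v,w\in I$. A map which factors through some $\cL_u$ with $u\notin I$ is a sum of non-constant monomials. Evaluation at the fixed point of $X$ therefore makes $\bC^I$ a simple $R$-module $S_I$.

An arrow acts non-trivially on $S_I$ only if it is an isomorphism of line bundles, and then it lies in no stable matching. By \eqref{eq:epi}, $S_I$ is indecomposable over $A$. Hence $I$ is connected by such arrows, and lies in a single face of $G_\theta$. So the number of faces of $G_\theta$ is at most the number of isomorphism classes among the $\cL_v$. Pairing with the $S_I$ shows that these classes are linearly independent in the Grothendieck group of $\cM_\theta$. Their number is thus at most $\Vol(\Delta)$.
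\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:equivalence}]
If (a) holds, then every edge lies in a stable matching. So $G_\theta=G$, and Theorem \ref{th:tilting} gives (c). By Lemma \ref{lm:count} and Proposition \ref{pr:irredundant}, (c) implies (b) and (d). If (b) holds, then \eqref{eq:unit} is an isomorphism, so \cT+\cEn\ hold for that $\theta$. Finally, \cT+\cEn\ for one generic $\theta$ imply (a), since the modules $S_v$ show that no arrow has an inverse in $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:crepant}]
Take a minimal $H$ as above. The model $G'$ is non-degenerate and satisfies \cT+\cEn\ by Proposition \ref{pr:irredundant}. By \cite[Corollary 1.2]{IU16}, recalled in the introduction, the given resolution is the moduli space of $G'$ for a generic parameter $\partial\xi'$. In particular, $H$ contains a matching at every lattice point of $\Delta$. Extend $\xi'$ by zero on the isolated edges of $H$ and by a large constant on the edges outside $H$. The minimizers of the extended weight are then those of $\xi'$, completed by the isolated edges. After a perturbation, Lemma \ref{lm:transfer} applies.
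\end{proof}

\section{Two examples}\label{sc:examples}

In this section, we prove Proposition \ref{pr:examples}.

\subsection{Dependence of the tilting property on the parameter}

On $T=\bR^2/\bZ^2$, consider the circles $y=0$, $x=0$ and $y=x+\frac12$, oriented in the directions $(1,0)$, $(0,1)$ and $(1,1)$. They form a directed graph with three crossings and six arcs. Replace each crossing by a short edge, whose black end carries the two incoming arcs and whose white end carries the two outgoing arcs. This gives a dimer model $G$ with three faces.

Its perfect matchings correspond to collections of disjoint directed circuits. There are six: the empty collection, the three circles, and two circuits through all three crossings, both of class $(1,1)$. So $G$ is non-degenerate, $\Delta$ is the unit square, and $X$ is the conifold.

Give weight $1$ to the arcs and weight $0$ to the short edges, and perturb to get a generic $\theta$. By Lemma \ref{lm:weights}, the stable matchings are the first four. They cover all edges, so $G_\theta=G$ has $3>\Vol(\Delta)$ faces and \cT\ fails. One can also see this directly. The triangulation has the diagonal from $(0,0)$ to $(1,1)$. The short edge $a$ at the origin lies in the stable matchings at exactly these two points. So $\cL_{s(a)}^\vee\otimes\cL_{t(a)}$ has degree $-2$ on the exceptional curve, and its first cohomology is non-zero.

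By Corollary \ref{cr:crepant}, \cT\ holds for some other generic parameter. This proves (1).

\subsection{Failure of full faithfulness over the Jacobian algebra}

Take the hexagonal dimer model of $\bC^3$ and replace one edge by three parallel edges. The quiver has loops $x,y$ at a vertex $v$ and a cycle
\[
v\xrightarrow{a_1}u_1\xrightarrow{a_2}u_2\xrightarrow{a_3}v .
\]
With $z=a_3a_2a_1$ and $\kappa=xy-yx$, the relations are
\[
[z,x]=[z,y]=0,\qquad a_2a_1\kappa=0,\qquad a_1\kappa a_3=0,\qquad\kappa a_3a_2=0 .
\]
Choose a generic $\theta$ with $\theta(u_1)>0>\theta(u_2)$. Then $\cM_\theta=\bC^3$, so \cT\ holds. The module $M$ with $a_1=a_3=1$ and $a_2=x=y=0$ is stable. It suffices to show that $\Ext^*_A(M,M)$ is infinite-dimensional. This space is dual to $\Tor_*^A(M^\vee,M)$.

Let the variable $t$ count occurrences of $x$ and $y$, and let $q$ count occurrences of $a_2$. Let $\mathsf H=\mathsf H_0+q\mathsf H_1+\cdots$ be the matrix Hilbert series of $A$, with rows indexed by targets and columns by sources, in the order $v,u_1,u_2$. Put
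\[
f=\frac1{1-2t},\qquad g=\frac1{(1-t)^2},\qquad h=(1-t^2)f .
\]
These are the Hilbert series of $\bC\langle x,y\rangle$, of its quotient by the two-sided ideal generated by $\kappa$, and of its quotient by either one-sided ideal generated by $\kappa$.

The only relation among paths without $a_2$ is $a_1\kappa a_3=0$. A path other than $a_2$ with exactly one occurrence of $a_2$ either contains $z$, or begins or ends with $a_2$. The relations impose the two-sided ideal on paths of the first kind, and a one-sided ideal on the others. Hence
\[
\mathsf H_0=\begin{pmatrix}f&0&f\\f&1&f-t^2\\0&0&1\end{pmatrix},\qquad
\mathsf H_1=\begin{pmatrix}g&h&g\\g&h&g\\h&1&h\end{pmatrix}.
\]
The relations are homogeneous in each arrow, and paths of a given bidegree have bounded length. So the minimal projective resolution of $M$ is finite-dimensional in each bidegree. The graded Euler characteristic of $\Tor_*^A(M^\vee,M)$ is then $d^{\top}\mathsf H^{-1}d$, where $d=(1,1,1)^\top$. One has
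\[
\mathsf H_0^{-1}d=(-2t,\,t^2,\,1)^\top,\qquad d^\top\mathsf H_0^{-1}=(-2t,\,1,\,t^2),
\]
so the coefficient of $q$ is
\[
-d^\top\mathsf H_0^{-1}\mathsf H_1\mathsf H_0^{-1}d=-\frac{(1-2t)^2}{(1-t)^2}-2t^2+t^4 .
\]
This is not a polynomial, so $\Tor_*^A(M^\vee,M)$ is infinite-dimensional. This proves (2).

\end{document}
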